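\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}

\title{On Explosive Percolation beyond the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Achlioptas process with a fixed number of choices has a
continuous phase transition and a unique giant component, on any graph whose
linear-size vertex sets expand. No assumption on the degrees is needed. This
extends a theorem of Riordan and Warnke for the complete graph. We also show
that their theorem fails on Euclidean lattices. In particular, on the square
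lattice a rule which looks only at component sizes makes the largest component
jump from $n^{1-c}$ to linear size within $n^{1-c}$ steps. The proofs combine a
counting argument with random walk estimates and, in the plane, with critical
percolation.
\end{abstract}

\noindent{\small\emph{MSC.} Primary 60K35, 05C80; secondary 05C48, 82B43.\\
\emph{Keywords.} Achlioptas process, explosive percolation, giant component,
expander, square lattice.}

\section{Introduction}\label{sec:intro}

This work is motivated by the question of whether a bounded amount of choice
can make a percolation transition discontinuous. In an \emph{Achlioptas
process}, $m$ random edges are offered at each step and a rule selects one of
them. Achlioptas, D'Souza and Spencer~\cite{ADS} conjectured that, for suitable
rules on the complete graph, the largest component grows from $o(n)$ to linear
size in $o(n)$ steps. They called this \emph{explosive percolation}. Riordan
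and Warnke~\cite{RWscience,RW} proved that no rule can achieve it when $m$ is
fixed. The discontinuous processes of~\cite{PSST} lie outside this class.

The same processes have been studied extensively on other host graphs, above
all on lattices~\cite{Ziff09,Ziff10}, where the order of the transition has
remained under debate (see~\cite{Bastas}, \cite[Section~3.1.3]{Saberi} and the
review~\cite{DGNA}). The Riordan--Warnke theorem is sometimes quoted for such
hosts (for instance in~\cite[Theorem~S3.41]{LC}), but its proof uses the fact
that any two linear-size sets are joined by a positive fraction of all edges.
In the opposite direction, Cho, Hwang, Herrmann and Kahng~\cite{CHHK} argued,
on the basis of heuristics and simulations, that a fixed number of choices can
produce a discontinuity in low dimensions. We know of no earlier proof of
either continuity for all rules on a sparse host or discontinuity on a lattice.
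Here we prove the former for all expanders and the latter for lattices.

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and at least one edge.
We consider increasing sequences $(G_t)_{t\geq0}$ of spanning subgraphs of $G$,
adapted to a filtration $(\FF_t)$, where $G_0$ has no edges. An edge of $G$ is
\emph{merging} at time $t$ if it joins two different components of $G_t$. An
\emph{$m$-choice process} evolves as follows:
\begin{quote}
given $\FF_t$, $m$ candidates are drawn independently and uniformly from a set
$A_t\subset E$ of available edges, and one of them is added to $G_t$.
\end{quote}
We require only that $A_t$ be $\FF_t$-measurable and contain all merging edges.
If $A_t$ is empty, nothing is added. This covers the three usual conventions,
in which $A_t$ consists of all edges, of the edges absent from $G_t$, or of the
merging edges. The selection rule is arbitrary, and as in~\cite{RW} it may
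depend on $G$, on the past and on extra randomness. The best known example is
the \emph{product rule}, which minimizes the product of the sizes of the
components containing the two endpoints.

We write $L_i(t)$ for the number of vertices in the $i$th largest component of
$G_t$, and $N_{\geq k}(t)$ for the number of vertices in components with at
least $k$ vertices. For $\delta\in(0,1/3)$ and $h\in(0,1)$, we call $G$ a
\emph{$(\delta,h)$-expander} if every set $U\subset V$ with
$\delta n\leq|U|\leq(1-\delta)n$ is joined to its complement by at least $h|E|$
edges.

Our first result rules out explosive percolation on such graphs.

\begin{theorem}\label{thm:expander}
For all $m,\delta,h$ there are $K,n_0<\infty$ and $c>0$ with the following
property. For every $m$-choice process on a $(\delta,h)$-expander with
$n\geq n_0$ vertices, with probability at least $1-e^{-cn}$,
\begin{equation}\label{eq:nokeg}
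 N_{\geq K}(t)\leq L_1(t)+3\delta n\qquad\text{for all }t\geq0 .
\end{equation}
On this event, for all $t\geq0$ and $j\geq1$,
\begin{equation}\label{eq:nojump}
 L_2(t)\leq3\delta n\qquad\text{and}\qquad
 L_1(t+j)-L_1(t)\leq3\delta n+3Kj .
\end{equation}
\end{theorem}

Consider a sequence of graphs such that, for each $\delta$, all its large
members are $(\delta,h)$-expanders for some $h=h(\delta)$. By
Theorem~\ref{thm:expander}, whatever the rule, with high probability $L_1$
never gains linearly many vertices in $o(n)$ steps, and there are never two
giant components. Examples include bounded-degree expanders such as random
regular graphs, regular graphs of any degree whose random walk has a uniform
spectral gap, and the large-set expanders with bounded average degree
of~\cite{ABoS}. For complete graphs we recover~\cite[Theorem~2]{RW} for rules
which select among edges, with a much larger $K$. (The results of~\cite{RW}
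also cover rules which select among vertices.) For Bernoulli percolation,
uniqueness of the giant component on expanders is due to Alon, Benjamini and
Stacey~\cite{ABeS}; see also~\cite{ABoS}.

We next turn to lattices. Let $G$ be the box $[-\ell,\ell]^d\cap\Z^d$ with its
nearest-neighbour edges, so that $n=(2\ell+1)^d$. Given a notion of
\emph{blocked} edge, the corresponding \emph{avoiding rule} selects the first
candidate which is not blocked, or the first candidate if all are blocked. For
$d=2$ we use two such notions.

In the \emph{threshold rule} with parameter $\alpha\in(0,1)$, an edge is
blocked if it joins two different components which both have at least
$k=\lceil n^{1/10}\rceil$ vertices. The avoiding rule is used until the time
\[
 T=\min\{t:\ N_{\geq k}(t)\geq\alpha n\},
\]
and afterwards the first candidate is always selected. When the available edges
are the merging ones, this rule uses nothing but component sizes.

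In the \emph{spanning-cluster-avoiding rule} of~\cite{CHHK}, an edge is blocked
if adding it would create the first path between the top and bottom sides of
the square.

Our second result shows that explosive percolation does occur on lattices.

\begin{theorem}\label{thm:lattice}
There are absolute constants $m_0<\infty$ and $c>0$ such that, for every
$\varepsilon\in(0,1)$, the following statements hold with probability tending
to one as $\ell\to\infty$.
\begin{enumerate}
\item[\rm(a)] Let $d=2$, $m\geq m_0$ and $\alpha\in(0,1)$, and let the available
edges be either the absent edges or the merging edges. Under the threshold rule,
\[
 L_1(T)\leq n^{1-c}\qquad\text{and}\qquad
 L_1\big(T+\lceil n^{1-c}\rceil\big)\geq(\alpha-\varepsilon)n .
\]
\item[\rm(b)] Let $d=2$ and $m\geq m_0$, and let the available edges be the
absent edges. Under the spanning-cluster-avoiding rule, the top and bottom
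sides are not connected at any time $t\leq(1-\varepsilon)|E|$.
\item[\rm(c)] Let $d\geq2$ and $m=2$, and let the available edges be the absent
edges. Under a suitable rule, which does not depend on $\varepsilon$, we have
$L_1(t)\leq\varepsilon n$ for all $t\leq(1-\varepsilon)|E|$.
\end{enumerate}
\end{theorem}

The proof of (a) shows that the jump takes place while a positive fraction of
the vertices are still isolated. In (b) and (c) it takes place during the last
$o(n)$ steps, since $G_{|E|}=G$. Part (b) establishes the existence of the
discontinuous regime predicted in~\cite{CHHK} for the plane. Part (c) is
elementary, but its rule uses the positions of the edges.

\subsection{Random walk and weights}\label{sub:walk}

The proof in~\cite{RW} balances two facts. Components of size about $k$ which
cover linearly many vertices create a giant within $O(n/k)$ steps, and a
positive fraction of them stay untouched for $O(n/k)$ steps. On a sparse host
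the argument for the first fact breaks down. The large components need not be
adjacent, so whole paths have to be built between them, and the rule can
obstruct this. Arguments based on insertion tolerance are not available either,
because a rule can almost always refuse a given edge. We will instead show that
large components are rarely close to each other, by induction on their
distance.

Closeness will be measured by the lazy random walk on $G$. Its transition
matrix is given by $P(x,x)=1/2$ and $P(x,y)=1/(2\deg x)$ for $xy\in E$, with
$P(x,x)=1$ if $\deg x=0$. It is reversible with respect to
$\pi(x)=\deg x/(2|E|)$. For $X,Y\subset V$ and $r\geq0$ let
\[
 Q_r(X,Y)=\sum_{x\in X}\pi(x)P^r(x,Y).
\]
In order to treat arbitrary degrees, we give each vertex the \emph{weight}
$w(x)=(1+n\pi(x))/2$. Then
\begin{equation}\label{eq:weights}
 w(V)=n,\qquad |U|\leq2w(U),\qquad \pi(U)\leq 2w(U)/n\qquad(U\subset V).
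\end{equation}
Since $\pi$ is stationary, removing a set of weight at most $\varepsilon n$
from $X$, or from $Y$, decreases $Q_r(X,Y)$ by at most $2\varepsilon$. We
denote by $V_u(t)$ the union of the components of $G_t$ of weight at least $u$.

\subsection{Active times}\label{sub:active}

All that we use about the rule in Sections~\ref{sec:general}
and~\ref{sec:expander} is the following. If $F\subset E$ is $\FF_t$-measurable
and $A_t\neq\emptyset$, then
\begin{align}
 \p(\text{the next edge lies in }F\mid\FF_t)&\leq m|F|/|A_t|,\label{eq:upper}\\
 \p(\text{the next edge lies in }F\mid\FF_t)&\geq(|F|/|E|)^m
 \quad\text{if all edges of $F$ are merging.}\label{eq:lower}
\end{align}
The second bound holds because all $m$ candidates may lie in $F$.

Given $\gamma\in(0,1)$, we call a time $t$ \emph{active} if $t\geq\gamma n$ and
there are at least $\gamma|E|$ merging edges at time $t$. The set of merging
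edges decreases with time, so in this case $|A_s|\geq\gamma|E|$ for all
$s\leq t$. By~\eqref{eq:lower}, as long as there are $\gamma|E|$ merging edges,
each step is a merger with conditional probability at least $\gamma^m$. There
are fewer than $n$ mergers in total. Hence
\begin{equation}\label{eq:horizon}
 \p(\text{some }t>n^2\text{ is active})\leq
 \p\big(\mathrm{Bin}(n^2,\gamma^m)<n\big)\leq e^{-n}
\end{equation}
for large $n$.

\medskip\noindent
\textbf{Conventions.} An event holds \emph{with overwhelming probability} if
its probability is at least $1-e^{-cn}$ for $n\geq n_0$. Here $c>0$ and $n_0$,
like all constants in Sections~\ref{sec:general} and~\ref{sec:expander}, may
depend on $m$ and on the parameters in the statement, but not on the graph or
the rule. We write \emph{whp} for ``with probability tending to one''.

\medskip\noindent
\textbf{Plan of the paper.} Section~\ref{sec:general} shows that on any host
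graph distinct large components are rarely close.
Theorem~\ref{thm:expander} is deduced from this in
Section~\ref{sec:expander}. Section~\ref{sec:lattice} can be read
independently, and contains the proof of Theorem~\ref{thm:lattice}.

\section{Some estimates valid on every graph}\label{sec:general}

Throughout this section $G$ is arbitrary, and $m$ and $\gamma$ are fixed. Our
aim is the following statement.

\begin{proposition}\label{prop:separation}
For every $r\geq0$ and $\rho\in(0,1)$ there is a $K$ such that, with
overwhelming probability, the following holds at every active time $t$. If
$X,Y\subset V_K(t)$ are disjoint unions of components of $G_t$, then
$Q_r(X,Y)<\rho$.
\end{proposition}

We first show that, for a suitable $\eta$, the large components at time $t$ are
mostly made of pieces which had weight much larger than $1/\eta$ already
$\eta n$ steps earlier. The survival estimate and the pigeonhole argument over
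scales used here are adapted from Lemma~5 and the proof of Theorem~1
in~\cite{RW}.

\begin{lemma}\label{lem:cores}
For every $\varepsilon\in(0,1)$ and $B\geq1$ there are a finite set
$H\subset(0,\gamma]$ and a constant $K$ such that, with overwhelming
probability, for every active $t$ there is an $\eta\in H$ with
\begin{equation}\label{eq:cores}
 w\big(V_K(t)\setminus V_{B/\eta}(t-\lfloor\eta n\rfloor)\big)\leq\varepsilon n .
\end{equation}
\end{lemma}

\begin{proof}
Set $\beta=(\varepsilon/4)e^{-8mB/\gamma}$ and
\[
 H=\big\{\gamma\,(\varepsilon/(4B))^i:\ 0\leq i\leq\lceil1/\beta\rceil\big\}.
\]
To each $\eta\in H$ we associate $u=\varepsilon/(4\eta)$, $v=B/\eta$ and
$\tau=\lfloor\eta n\rfloor$. The intervals $[u,v)$ for different $\eta\in H$
are disjoint. Let $K$ be the largest of the numbers $u$.

Fix $\eta\in H$ and $s\leq n^2$, and condition on $\FF_s$. Let $W_j$ be the
total weight of those components of $G_s$ which have weight in $[u,v)$ and
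whose vertex sets are still components of $G_{s+j}$. By~\eqref{eq:weights},
each of them is incident to at most $4v|E|/n$ edges. Thus~\eqref{eq:upper}
gives, on the event $|A_{s+j}|\geq\gamma|E|$,
\[
 \E(W_{j+1}\mid\FF_{s+j})\geq(1-\lambda)W_j,\qquad
 \lambda=\frac{4mv}{\gamma n}.
\]
Therefore $(1-\lambda)^{-j}W_j$, $0\leq j\leq\tau$, stopped at the first $j$
with $|A_{s+j}|<\gamma|E|$, is a submartingale. For large $n$ we have
$(1-\lambda)^{-\tau}\leq e^{8mB/\gamma}$. Since one step decreases $W_j$ by at
most $2v$, the increments of the submartingale are bounded by the constant
$e^{8mB/\gamma}(2v+\lambda n)$. By Azuma's inequality, with overwhelming
probability its final value is at least $W_0-\varepsilon n/4$.

Take a union bound over $s$ and $\eta$, and recall~\eqref{eq:horizon}. With
overwhelming probability, for every active $t$ and every $\eta\in H$, the
choice $s=t-\tau\geq0$ gives
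\begin{equation}\label{eq:survive}
 W_\tau\geq e^{-8mB/\gamma}\,(W_0-\varepsilon n/4).
\end{equation}

Suppose that, on this event, \eqref{eq:cores} fails at some active $t$ for all
$\eta\in H$. Adding one edge increases the weight of $V_u$ by at most $2u$.
Hence
\[
 w\big(V_K(t)\setminus V_u(s)\big)\leq w\big(V_u(t)\setminus V_u(s)\big)
 \leq2u\tau\leq\varepsilon n/2,
\]
and so $W_0=w(V_u(s)\setminus V_v(s))>\varepsilon n/2$. By~\eqref{eq:survive},
the components of $G_t$ with weight in $[u,v)$ have total weight at least
$\beta n$. This holds for more than $1/\beta$ disjoint intervals, which
contradicts $w(V)=n$.
\end{proof}

There are only $2^{\eta n/B}$ ways to select among pieces of weight at least
$B/\eta$, whereas the following $\eta n$ steps give failure probabilities which
are exponentially small in $\eta n$. This allows a union bound of the kind used
in the sprinkling arguments of~\cite{AKS,ABeS}. We use it to shorten the
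distance between two sets by just one step.

\begin{lemma}\label{lem:step}
For every $r\geq1$ and $\rho\in(0,1)$ there are $\rho'\in(0,1)$ and $K$ such
that, with overwhelming probability, the following holds at every active time
$t$. If $X,Y\subset V_K(t)$ are unions of components of $G_t$, then
\[
 Q_r(X,Y)\geq\rho\quad\Longrightarrow\quad Q_{r-1}(X,Y)\geq\rho' .
\]
\end{lemma}

\begin{proof}
Let $H$ and $K$ be given by Lemma~\ref{lem:cores} with $\varepsilon=\rho/8$ and
$B=48\rho^{-m}$. We proceed in two steps.

\emph{Step one: forced growth.} Fix $\eta\in H$ and $s\leq n^2$, put
$\tau=\lfloor\eta n\rfloor$, and condition on $\FF_s$. Let
$X',Y'\subset V_{B/\eta}(s)$ be unions of components of $G_s$ such that
$Q_r(X',Y')\geq\rho/2$. Let $X_j$ be the union of the components of $G_{s+j}$
which meet $X'$, and define
\[
 f(y)=P^{r-1}(y,Y'),\qquad
 \Phi_j=\sum_{y\in X_j}\pi(y)f(y)=Q_{r-1}(X_j,Y').
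\]
The sequence $\Phi_j$ is non-decreasing. Call a vertex $y$ \emph{useful} if
$\pi(y)f(y)\geq\rho/(8n)$. We have
\begin{equation}\label{eq:split}
 \frac{\rho}{2}\leq Q_r(X',Y')=\sum_{y\in V}f(y)\sum_{x\in X'}\pi(x)P(x,y),
\end{equation}
and the inner sum is at most $\pi(y)$. So the vertices which are not useful
contribute at most $\rho/8$ to~\eqref{eq:split}, and the vertices of $X_j$
contribute at most $\Phi_j$.

Suppose that $\Phi_j<\rho/8$. Then the useful vertices outside $X_j$ contribute
at least $\rho/4$. For such a vertex $y$, the inner sum equals the number of
edges between $X'$ and $y$ divided by $4|E|$. Since $f\leq1$, at least
$\rho|E|$ edges join $X'$ to useful vertices outside $X_j$. These edges are
merging at time $s+j$, and adding any one of them increases $\Phi$ by at least
$\rho/(8n)$. By~\eqref{eq:lower}, this happens with conditional probability at
least $\rho^m$.

It follows that the number of $j<\tau$ for which $\Phi_j\geq\rho/8$ or
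$\Phi_{j+1}-\Phi_j\geq\rho/(8n)$ stochastically dominates
$\mathrm{Bin}(\tau,\rho^m)$. By Chernoff's bound this number is at least
$\rho^m\tau/2$, except with probability $e^{-\rho^m\tau/8}$. For large $n$ we
have $\tau\geq\eta n/2$, and hence
\begin{equation}\label{eq:growth}
 Q_{r-1}(X_\tau,Y')\geq
 \min\Big\{\frac{\rho}{8},\frac{\rho^{m+1}\tau}{16n}\Big\}
 \geq\frac{\rho^{m+1}\eta}{32},
\end{equation}
except with probability $e^{-\rho^m\eta n/16}$.

The graph $G_s$ has at most $\eta n/B$ components of weight at least $B/\eta$.
The number of pairs $(X',Y')$ is therefore at most
$4^{\eta n/B}\leq e^{\rho^m\eta n/32}$. We conclude that, with overwhelming
probability, \eqref{eq:growth} holds simultaneously for all $\eta\in H$, all
$s\leq n^2$ and all such pairs.

\emph{Step two: approximation.} Assume this event and the event of
Lemma~\ref{lem:cores}, and assume that no time after $n^2$ is active. Let
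$t,X,Y$ be as in the statement, with $Q_r(X,Y)\geq\rho$. Choose $\eta\in H$
satisfying~\eqref{eq:cores}, and put
\[
 s=t-\lfloor\eta n\rfloor,\qquad X'=X\cap V_{B/\eta}(s),\qquad
 Y'=Y\cap V_{B/\eta}(s).
\]
These two sets are unions of components of $G_s$. Each was obtained by removing
weight at most $\varepsilon n$, so $Q_r(X',Y')\geq\rho-4\varepsilon=\rho/2$.
Moreover $X_\tau\subset X$, because $X$ is a union of components of $G_t$ which
contains $X'$. Now~\eqref{eq:growth} gives
\[
 Q_{r-1}(X,Y)\geq Q_{r-1}(X_\tau,Y')\geq\frac{\rho^{m+1}\min H}{32}=:\rho' .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
We use induction on $r$. For $r=0$ we have $Q_0(X,Y)=\pi(X\cap Y)=0$. For
$r\geq1$, take $\rho'$ and $K_1$ from Lemma~\ref{lem:step}, and let $K_2$ be
given by the induction hypothesis for $r-1$ and $\rho'$. Put
$K=\max\{K_1,K_2\}$. With overwhelming probability both conclusions hold. Then
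$Q_r(X,Y)\geq\rho$ would imply $Q_{r-1}(X,Y)\geq\rho'$, which the induction
hypothesis excludes.
\end{proof}

\section{$L_1(t)$ has no jumps on expanders}\label{sec:expander}

In this section $G$ is a $(\delta,h)$-expander. We first check that any two
linear-size sets are close, and then compare this with
Proposition~\ref{prop:separation}.

\subsection{Walks between large sets}

\begin{lemma}\label{lem:walk}
Let $r=\lceil8/h\rceil$. If $X,Y\subset V$ are disjoint and both have at least
$\delta n$ vertices, then $Q_r(X,Y)\geq(h/8)^{r+1}$.
\end{lemma}

\begin{proof}
Let $Y_0=Y$. Given $Y_i$, let $Z_i$ be the set of vertices $x\notin Y_i$ of
positive degree which have at least $(h/4)\deg x$ neighbours in $Y_i$. Put
$Y_{i+1}=Y_i\cup(Z_i\setminus X)$.

Since $Y\subset Y_i\subset V\setminus X$, at least $h|E|$ edges leave $Y_i$. At
most $(h/4)\cdot2|E|$ of them end outside $Z_i$. Hence $\pi(Z_i)\geq h/4$, and
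so either $\pi(Z_i\cap X)\geq h/8$ or $\pi(Y_{i+1})>\pi(Y_i)+h/8$. The second
alternative cannot hold for all $i<r$. Thus $\pi(Z_i\cap X)\geq h/8$ for some
$i<r$.

From any vertex of $Y_j\cup Z_j$, the lazy walk is in $Y_j$ after one step with
probability at least $h/8$. Consequently $P^{i+1}(x,Y)\geq(h/8)^{i+1}$ for
$x\in Z_i$. The walk may stay in place for the remaining $r-i-1$ steps, so
$P^r(x,Y)\geq(h/8)^r$. It remains to sum over $x\in Z_i\cap X$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:expander}}

Apply Proposition~\ref{prop:separation} with $\gamma=\min\{\delta,h\}$,
$r=\lceil8/h\rceil$ and $\rho=(h/8)^{r+1}$. Let $K'\geq1$ be the resulting
constant, and put $K=\lceil2K'\rceil$. By~\eqref{eq:weights}, a component with
at least $K$ vertices has weight at least $K'$. We may assume that
$\delta n\geq K$.

Suppose that $N_{\geq K}(t)>L_1(t)+3\delta n$ for some $t$. Then the components
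with at least $K$ vertices can be divided into two classes whose unions $X$ and
$Y$ both have at least $\delta n$ vertices. Indeed, if $L_1(t)\geq\delta n$, we
let $X$ be a largest component. Otherwise we add components to $X$ one at a
time until $|X|\geq\delta n$, at which point $|X|<2\delta n$.

All edges leaving $X$ are merging, and there are at least $h|E|$ of them. Also
$t\geq N_{\geq K}(t)/2\geq\delta n$, since each step involves only two
vertices. So $t$ is active, and Lemma~\ref{lem:walk} gives
$Q_r(X,Y)\geq\rho$. By Proposition~\ref{prop:separation}, with overwhelming
probability no such $t$ exists. This proves~\eqref{eq:nokeg}.

If $L_2(t)\geq K$, then $L_1(t)+L_2(t)\leq N_{\geq K}(t)$, which gives the
first bound in~\eqref{eq:nojump}. One step increases $N_{\geq K}$ by at most
$2K$. Therefore
\[
 L_1(t+j)\leq K+N_{\geq K}(t+j)\leq K+2Kj+N_{\geq K}(t)
 \leq L_1(t)+3\delta n+3Kj,
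\]
which is the second bound. \qed

\begin{remark}
Proposition~\ref{prop:separation} holds on lattices as well, and it is
Lemma~\ref{lem:walk} which fails there. Large components can fill a positive
fraction of a box while meeting only along thin interfaces. The next section
shows that a bounded number of choices is enough to keep these interfaces
closed. The result is a ``powder keg'' in the sense of~\cite{FL}.
\end{remark}

\section{Explosion on lattices}\label{sec:lattice}

We start with $d=2$, and treat both notions of blocked edge from
Section~\ref{sec:intro} together. Note that $|E|\leq2n$. Under the conventions
of Theorem~\ref{thm:lattice} no edge is added twice, so there are at most $2n$
steps.

The \emph{ideal process} draws candidates from $A_t$ until it finds one which
is not blocked, and adds that edge. It stops if no such edge is available. We
couple it with the avoiding rule by using the same first $m$ candidates. The
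two processes agree until the first step at which these candidates are all
blocked. We call such a step an \emph{accident}.

Call an edge \emph{eligible} if it is merging and not blocked. Each merger of
the ideal process takes place along a uniformly chosen eligible edge, and an
edge which has ceased to be eligible never becomes eligible again. The sequence
of partitions of $V$ into components therefore has the same law as in the
following \emph{labelled process}. Give the edges independent labels, uniform
on $[0,1]$. Examine them in increasing order, and add each edge which is
eligible when examined. (For the spanning-cluster-avoiding rule this is the
bridge percolation model of~\cite{SAAH}.) An edge is \emph{$p$-open} if its
label is at most $p$. The components of the graph of all $p$-open edges will be
called \emph{$p$-clusters}.

\begin{proposition}\label{prop:plane}
There is an absolute constant $c\in(0,1/40]$ such that whp the labelled process
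has the following properties.
\begin{enumerate}
\item[\rm(i)] For either notion of blocked edge, at most $n^{1-c}$ edges are
ever blocked.
\item[\rm(ii)] For the notion used in the threshold rule, no component ever has
more than $n^{1-c}$ vertices.
\end{enumerate}
\end{proposition}

We prove this in Section~\ref{sub:plane}. From now on $c$ denotes this
constant, and $m_0=\lfloor1/c\rfloor+1$. Fix $m\geq m_0$ and $\beta>0$. The
probability that an accident occurs at some step with at most $n^{1-c}$ blocked
edges and at least $\beta n$ available edges is at most
\begin{equation}\label{eq:accident}
 2n\,(n^{-c}/\beta)^m=o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(b)]
Up to time $(1-\varepsilon)|E|$ at least $\varepsilon|E|\geq\varepsilon n$
edges are available. By Proposition~\ref{prop:plane}(i)
and~\eqref{eq:accident}, whp there is no accident up to that time. Then no
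blocked edge has been added, so the two sides are not connected.
\end{proof}

For part (a) we need some known facts about bond percolation on $\Z^2$. The
percolation probability $\theta$ is continuous on $[1/2,1]$, with
$\theta(1/2)=0$ and $\theta(1)=1$ (see~\cite{Grimmett}). For each fixed
$p\in(1/2,1)$, the following hold whp in our box.
\begin{enumerate}
\item[(P1)] The largest $p$-cluster $S$ has $(\theta(p)+o(1))n$
vertices~\cite{PP}. So does the union of the $p$-clusters with at least $k$
vertices, since it contains $S$ and has expected size at most
$(\theta(p)+o(1))n$.
\item[(P2)] At least $(1-p)^4n/2$ vertices are incident to no $p$-open edge.
This follows from Chebyshev's inequality.
\item[(P3)] There are $b,C>0$, depending only on $p$, with the following
property. If $U\subset S$ is connected by $p$-open edges and
$C(\log n)^2\leq|U|\leq|S|/2$, then at least $b\sqrt{|U|}$ $p$-open edges join
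$U$ to $S\setminus U$ \cite[Corollary~1.4]{Pete}.
\end{enumerate}

We also use a simple observation about the labelled process for the threshold
rule, after all labels up to $p$ have been examined:
\begin{equation}\label{eq:large}
 \text{the component of $x$ has at least $k$ vertices if and only if its
 $p$-cluster does.}
\end{equation}
Indeed, the component is contained in the $p$-cluster. If it has fewer than $k$
vertices, then any $p$-open edge leaving it would have been eligible when
examined, so it is the whole $p$-cluster.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(a)]
Choose $1/2<p_1<p_2<1$ with
$\alpha-\varepsilon<\theta(p_1)<\alpha<\theta(p_2)$. Consider the labelled
process, and let $\Pi$ be its first partition in which at least $\alpha n$
vertices lie in components with at least $k$ vertices. By (P1)
and~\eqref{eq:large}, whp $\Pi$ is reached at a label between $p_1$ and $p_2$.
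By (P2), up to that point there are at least $\beta n$ isolated vertices, where
$\beta=(1-p_2)^4/2$. Hence there are also at least $\beta n$ merging edges.

We claim that whp $\Pi$ has the following property, where $b=b(p_1)$.
\begin{enumerate}
\item[(R)] There is a set $S$ of at least $(\alpha-\varepsilon)n$ vertices such
that, whenever exactly $j+1$ parts of a coarsening of $\Pi$ meet $S$, at least
$jb\sqrt k/2$ edges of $G$ join two different parts meeting $S$.
\end{enumerate}
To see this, let $S$ be the largest $p_1$-cluster. At least $j$ of the $j+1$
parts contain no more than half of $S$. Let $D$ be such a part, and let $U$ be
a connected component of $D\cap S$ in the graph of $p_1$-open edges. The
components of the labelled process at label $p_1$ are connected in this graph,
and each lies in a single part. So $U$ contains one of them, and $|U|\geq k$
by~\eqref{eq:large}. By (P3), at least $b\sqrt k$ $p_1$-open edges leave $U$,
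and they all end in $S\setminus D$. Summing over $D$ counts each edge at most
twice, and (R) follows.

The bound on the number of merging edges, property (R) and the conclusions of
Proposition~\ref{prop:plane} concern only the sequence of partitions. They
therefore hold whp for the ideal process too. By~\eqref{eq:accident}, whp no
accident occurs before $\Pi$ is reached. Thus, under the threshold rule, whp
$L_1(T)\leq n^{1-c}$ and the partition of $G_T$ satisfies (R).

Condition on $\FF_T$ on this event, and fix a set $S$ as in (R). For $t\geq T$
let $J_t+1$ be the number of components of $G_t$ which meet $S$. After time $T$
the added edge is uniform on a set of at most $2n$ edges which contains all the
merging ones. Hence
\[
 \E(J_{t+1}\mid\FF_t)\leq\Big(1-\frac{b\sqrt k}{4n}\Big)J_t .
\]
Since $J_T\leq n$, $\sqrt k\geq n^{1/20}$ and $c\leq1/40$, we obtain
\[
 \p\big(J_{T+\lceil n^{1-c}\rceil}\geq1\mid\FF_T\big)
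 \leq n\exp\big(-bn^{1/40}/4\big)=o(1).
\]
So whp $S$ lies in a single component at time $T+\lceil n^{1-c}\rceil$. At that
time at least $\beta n-2\lceil n^{1-c}\rceil$ vertices are still isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(c)]
Let $g=\lfloor\sqrt\ell\rfloor$. A \emph{wall vertex} is a vertex with some
coordinate congruent to one of $1,\dots,d$ modulo $g$, and a \emph{wall edge}
is an edge incident to a wall vertex. There are $O(n/g)$ of each. The remaining
vertices form rectangular blocks of side at most $g$, at mutual distance
greater than $d$. We use the avoiding rule in which the wall edges are blocked.
The implied constants below depend only on $d$ and $\varepsilon$.

A given wall edge can be added only if it is a candidate and the other
candidate is also a wall edge. At each step up to time $(1-\varepsilon)|E|$,
this has conditional probability $O(1/(gn))$. Summing over the possible steps,
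we see that $d$ given distinct wall edges are all added by that time with
probability $O(g^{-d})$.

Call a block \emph{leaky} if, at that time, some self-avoiding path of $d$
added wall edges starts in it. There are $O(g^{d-1})$ possible paths, so a
block is leaky with probability $O(1/g)$. The expected number of vertices in
walls or in leaky blocks is therefore $O(n/g)$.

Consider a self-avoiding path of added edges which starts in a block and ends
at distance $d$ from it. After its last visit to the block, its next $d$ edges
are wall edges, so the block is leaky. Hence a component which meets a
non-leaky block has at most $(g+2d)^d=o(n)$ vertices. By Markov's inequality,
whp all the other components together have at most $\varepsilon n$ vertices.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:plane}}\label{sub:plane}

We use circuits of critical percolation, as in the study of planar invasion
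percolation~\cite{CCN}. In this subsection \emph{open} means $1/2$-open, and a
dual circuit is \emph{closed} if it crosses no open edge. Write
$\Lambda_R(x)=x+[-R,R]^2$. For $1\leq r\leq R$, let $\mathcal C_x(r,R)$ be the
event that $\Lambda_R(x)\setminus\Lambda_r(x)$ contains three circuits
surrounding $x$: from the inside out, an open circuit $\Gamma_1$, a closed dual
circuit, and an open circuit $\Gamma_2$.

By the Russo--Seymour--Welsh estimates~\cite[Section~11.7]{Grimmett}, an
annulus $\Lambda_{3j}(x)\setminus\Lambda_j(x)$ contains an open circuit around
$x$ with probability bounded below uniformly in $j$. The same holds for a
closed dual circuit. Considering disjoint triples of such annuli, we find
absolute constants $C<\infty$ and $a\in(0,1]$ such that
\begin{equation}\label{eq:rsw}
 \p\big(\mathcal C_x(r,R)\text{ fails}\big)\leq C(r/R)^a
\end{equation}
whenever $\Lambda_R(x)$ lies in the box. We take $c=a/40$.

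\medskip\noindent
\emph{Proof of} (i). Let $R=\lfloor\sqrt k/3\rfloor$, so that $\Lambda_R(x)$
has fewer than $k$ vertices for large $n$. Let $xy$ be an edge such that
$\Lambda_{R+1}(x)$ lies in the box and $\mathcal C_x(1,R)$ occurs. We claim
that $xy$ is never blocked. Under either definition, a blocked edge joins two
different components, neither of which is contained in $\Lambda_R(x)$.

Up to label $1/2$, every component which meets the interior of the closed dual
circuit is contained in that interior. So no edge in the interior is blocked
during this period. In particular, all vertices of $\Gamma_1$ lie in one
component from label $1/2$ on. Suppose that later the components of $x$ and $y$
both leave $\Lambda_R(x)$. By planarity both meet $\Gamma_1$, so they coincide.
This proves the claim.

By~\eqref{eq:rsw}, the expected number of edges which are ever blocked is
\[
 O\big(nk^{-a/2}+\sqrt{nk}\big)=O\big(n^{1-a/20}\big),
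\]
where the second term accounts for the edges near the boundary of the box.
Markov's inequality gives (i).

\medskip\noindent
\emph{Proof of} (ii). Call $x$ \emph{enclosed} if $\Lambda_{k^2}(x)$ lies in
the box and $\mathcal C_x(k,k^2)$ occurs. In this case $\Gamma_1$ and
$\Gamma_2$ both have at least $k$ vertices. By~\eqref{eq:large}, at label $1/2$
every vertex of either circuit lies in a component with at least $k$ vertices.
None of these components meets both circuits, because of the closed dual
circuit between them. Two components with at least $k$ vertices never merge in
the labelled process, so no component ever meets both $\Gamma_1$ and
$\Gamma_2$.

It follows that the component of an enclosed vertex $x$ never leaves
$\Lambda_{k^2}(x)$, and so has $O(k^4)=O(n^{2/5})$ vertices. Any other
component consists of vertices which are not enclosed. By~\eqref{eq:rsw}, the
expected number of such vertices is
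\[
 O\big(nk^{-a}+k^2\sqrt n\big)=O\big(n^{1-a/10}\big),
\]
and Markov's inequality gives (ii). \qed

\begin{remark}
We have not tried to optimize $m_0$. The heuristics of~\cite{CHHK} predict that
Theorem~\ref{thm:lattice}(b) holds for all $m\geq3$ and fails for $m=2$.
Theorem~\ref{thm:expander} settles the order of the transition for the product
rule on expanders, but our results do not decide it on $\Z^d$.
Theorem~\ref{thm:lattice} shows that a proof of continuity there would have to
use specific properties of that rule.
\end{remark}

\end{document}
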